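\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakC}{\mathfrak{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\sCat}{\mathrm{sCat}}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Bergner}{\mathrm{Bergner}}
\newcommand{\Joyal}{\mathrm{Joyal}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\cof}{\text{-}\mathrm{cof}}
\newcommand{\cell}{\text{-}\mathrm{cell}}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\sk}{sk}
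\DeclareMathOperator{\id}{id}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\title[Linked objects in dagger $(\infty,1)$-categories]
{Linked objects in dagger $(\infty,1)$-categories:\\
A short proof of the dagger Joyal--Bergner equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Akasaka's theorem that dagger simplicial categories and dagger simplicial sets carry Quillen equivalent model structures.
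  We first show that two objects are coherently unitarily equivalent exactly when both lie in the image of a contractible dagger simplicial category.
  We then deduce the two model structures and their equivalence from the ordinary theory, with no fixed-object model structure and no amalgamation of intervals.
  Finally, we use the suspension of $EC_2$ to recover the recognition of weak equivalences by unitary cores, and we reprove the comparison with anti-involutive simplicial sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a dagger category every morphism $x\to y$ has an adjoint $y\to x$, and two objects count as the same when a unitary isomorphism joins them.
Akasaka \cite{Aka26} carried this over to $(\infty,1)$-categories by constructing dagger versions of the Bergner and Joyal model structures, together with a Quillen equivalence between them.
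The sequels \cite{Aka26-2,Aka26-3} build on these results and relate them to the description of daggers by homotopy fixed points \cite{SS23,FHJ24}.
This paper gives simpler proofs of the four main theorems of \cite{Aka26}, with the same definitions and conclusions.
No result of \cite{Aka26} or its sequels is assumed.

The difficulty lies in the weak equivalences.
They are defined through coherently unitary morphisms, which are detected by maps from countable cofibrant intervals into fibrant replacements.
However, the theorems only ask whether a coherently unitary morphism $x\to y$ exists, and never which morphisms have this property.
We therefore work with a relation on objects:
$x$ and $y$ are \emph{linked} if both lie in the image of a dagger functor whose source has weakly contractible mapping spaces.
The source need not be cofibrant, fibrant or countable, and it may have any number of objects, so witnesses are easy to produce.
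Three of them do the work.
An analogue of the based path space shows that the relation is transitive.
Its pullback shows that local weak equivalences reflect the relation.
The suspension of $EC_2$ connects the relation with homotopy fixed points.

Several ingredients come from earlier work.
Countable intervals are due to Bergner \cite{Ber07}.
Berger and Moerdijk \cite[\S2]{BM13} use intervals to define a relation on the objects of an enriched category.
Our pullback argument is adapted from their use of right properness, which also appears in \cite[\S2.3]{Aka26}.
Drummond-Cole and Hackney \cite{DCH19} treat anti-involutions through a colimit-preserving forgetful functor to $\sCat$.
Akasaka uses this functor for horn attachments and for left properness, and we extend that use to interval attachments and to two-out-of-three.

\subsection*{The main theorems}

The following are Theorems A--D of \cite{Aka26}.
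The terms in them are recalled in the body of the paper.

\begin{thmA}[Theorem \ref{thm.bergner}]
  The sets $I_\dag$ and $J_\dag$ are the generating cofibrations and generating trivial cofibrations of a left proper combinatorial model category $\sCat^\dag_{\Bergner}$, whose weak equivalences are the dagger DK-equivalences.
  Its class of fibrations is $J_\dag\inj$, and its trivial fibrations are the local trivial fibrations which are surjective on objects.
\end{thmA}

The original proof builds a simplicial model structure on dagger categories with a fixed object set.
It analyzes amalgams by Dwyer--Kan free products, realizes a prescribed morphism strictly by an interval, and shows that coherently unitary morphisms form a groupoid \cite[\S\S2.2--2.3]{Aka26}.
We need none of these steps.
Their place is taken by Section \ref{sec.linked}.

\begin{thmB}[Theorems \ref{thm.joyal} and \ref{thm.equivalence}]
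  The free cofibrations and the dagger Joyal equivalences are the cofibrations and weak equivalences of a left proper combinatorial model category $\sSet^\dag_{\Joyal}$.
  Its cofibrations are generated by $I^{\sSet}_\dag$, and its trivial fibrations are the underlying trivial Kan fibrations.
  Rigidification gives a Quillen equivalence
  \[
    \frakC_\dag:\sSet^\dag_{\Joyal}\rightleftarrows\sCat^\dag_{\Bergner}:N_\dag .
  \]
\end{thmB}

The passage from Theorem A to Theorem B is formal, and here we follow a shortened form of the argument in \cite[\S3]{Aka26}.
The next theorem describes the weak equivalences by the unitary core $\calU$.

\begin{thmC}[Theorem \ref{thm.core}]
  A dagger functor $f$ between dagger quasi-categories is a dagger Joyal equivalence if and only if it is fully faithful and $\pi_0\calU(f)$ is surjective, if and only if it is fully faithful and $\calU(f)$ is a weak homotopy equivalence.
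\end{thmC}

In \cite[\S4.2]{Aka26} this is deduced from a computation of the path spaces of $\calU(X)$, which uses groupoid completion, Real edgewise subdivision and Moore paths.
The theorem only needs $\pi_0\calU(X)$, which we identify directly with the set of classes of linked objects.
The last theorem follows from two examples.

\begin{thmD}[Theorem \ref{thm.dch}]
  The inclusion of $\sSet^\dag_{\Joyal}$ into the Drummond-Cole--Hackney model category of anti-involutive simplicial sets is neither right Quillen nor left Quillen.
  In particular, the first model structure is not the restriction of the second.
\end{thmD}

\subsection*{Organization}

Each section proves one of the main theorems:
\begin{itemize}
  \item Section \ref{sec.bergner} introduces linked objects and proves Theorem A;
  \item Section \ref{sec.joyal} passes to dagger simplicial sets and proves Theorem B;
  \item Section \ref{sec.core} computes the components of the unitary core and proves Theorem C;
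  \item Section \ref{sec.dch} gives the examples for Theorem D.
\end{itemize}

\subsection*{Notation}

The following conventions hold throughout.
\begin{itemize}
  \item We write $U$ for either functor which forgets a dagger, and $\h\calC$ for the homotopy category of a simplicial category $\calC$.
  \item A simplicial functor is a \emph{local} weak equivalence, fibration or trivial fibration if it is one on every mapping space, for the Kan--Quillen model structure.
  \item For a set $I$ of maps in a locally presentable category, $I\inj$ is the class of maps with the right lifting property against $I$, and $I\cell$ is the class of relative $I$-cell complexes.
  The saturation $I\cof$ consists of the retracts of the latter, or equivalently of the maps with the left lifting property against $I\inj$.
  \item Weakly contractible spaces are nonempty, and $C_2=\{1,\omega\}$.
  \item Statements labelled ``Fact'' are quoted from the literature. None of them involves daggers.
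\end{itemize}

\section{The dagger Bergner model structure}\label{sec.bergner}

In this section, we describe the dagger DK-equivalences as the ordinary DK-equivalences which are bijective on classes of linked objects (Corollary \ref{cor.W}).
The model axioms then follow from those of $\sCat$.

\subsection{Dagger simplicial categories and their equivalences}

We begin with the definitions of \cite{Aka26} which enter Theorem A.

\begin{definition}
  A \emph{dagger simplicial category} is a simplicial category $\calC$ with simplicial maps $(-)^\dag:\calC(x,y)\to\calC(y,x)$ such that $f^{\dag\dag}=f$, $\id_x^\dag=\id_x$ and $(gf)^\dag=f^\dag g^\dag$.
  A \emph{dagger functor} is a simplicial functor commuting with these maps.
\end{definition}

The resulting category $\sCat^\dag$ is defined by an essentially algebraic theory, so it is locally presentable \cite[Theorem 3.36]{AR94}.
The functors $(-)^{\op}$ and $\Ob$ on $\sCat$ preserve limits and colimits.
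Hence the daggers in a diagram induce a dagger on its underlying limit or colimit, and $U:\sCat^\dag\to\sCat$ preserves limits and colimits.

\begin{notation}
  We use the following objects and categories.
  \begin{itemize}
    \item $\mathbf 1_\dag$ is the terminal object of $\sCat^\dag$. A dagger functor $\mathbf 1_\dag\to\calC$ is an object of $\calC$.
    \item For a simplicial set $S$, the simplicial category $\bbA(S)$ on $\{0,1\}$ is freely generated by a copy of $S$ from $0$ to $1$.
    The dagger simplicial category $\bbA_\dag(S)$ is freely generated, as a simplicial category, by one copy of $S$ in each direction, and its dagger exchanges the copies.
    Thus
    \begin{equation}\label{eq.A}
      \Hom(\bbA_\dag(S),\calC)\cong\coprod_{x,y\in\Ob\calC}\Hom(S,\calC(x,y)).
    \end{equation}
    \item $\sCat^\dag_{\{0,1\}}$ consists of the dagger simplicial categories with object set $\{0,1\}$ and the dagger functors which fix both objects.
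    \item For objects $x_0,x_1$ of $\calC$, possibly equal, $\calC\langle x_0,x_1\rangle\in\sCat^\dag_{\{0,1\}}$ has mapping space $\calC(x_i,x_j)$ from $i$ to $j$.
    It maps to $\calC$ by $i\mapsto x_i$.
  \end{itemize}
\end{notation}

\begin{definition}
  A dagger simplicial category $\calK$ is \emph{contractible} if it has an object and all its mapping spaces are weakly contractible.
  It is \emph{countable} if its mapping spaces have countably many simplices in total.

  A \emph{natural dagger interval} is a map $j:\bbA_\dag(\Delta^0)\to\bbH$ in $\sCat^\dag_{\{0,1\}}$ such that $\bbH$ is countable and contractible, and $j$ has the left lifting property against local trivial fibrations in $\sCat^\dag_{\{0,1\}}$.
  We denote it by $\bbH$, and write $h_\bbH$ for the vertex of $\bbH(0,1)$ classified by $j$.
  By countability, the isomorphism classes of intervals have a set $\calH_\dag$ of representatives.
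\end{definition}

For each $\Theta\in\sCat^\dag_{\{0,1\}}$, fix a local weak equivalence $r:\Theta\to R\Theta$ in $\sCat^\dag_{\{0,1\}}$ whose target has Kan mapping spaces.
For instance, one may apply $\mathrm{Ex}^\infty$ to each mapping space.
Our arguments apply to every choice.

\begin{definition}
  Let $u$ be a vertex of $\calC(x,y)$.
  Its class is \emph{coherently unitary} if there are a natural dagger interval $\bbH$ and a map $\bbH\to R(\calC\langle x,y\rangle)$ in $\sCat^\dag_{\{0,1\}}$ which takes $h_\bbH$ into the component of $r(u)$.

  A dagger functor $f:\calC\to\calD$ is a \emph{dagger DK-equivalence} if it is a local weak equivalence and each object of $\calD$ receives a coherently unitary class from some $fc$.
  These functors form the class $W_\dag$.
\end{definition}

\begin{remark}
  In \cite{Aka26}, the condition on $j$ is expressed as being a cofibration, and $r$ is a fibrant replacement, for a model structure on $\sCat^\dag_{\{0,1\}}$ with local weak equivalences and local fibrations.
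  Contractibility is expressed by the map from $\bbH$ to the terminal object of $\sCat^\dag_{\{0,1\}}$, the walking unitary isomorphism.
  We have only unwound these conditions.
\end{remark}

\begin{notation}
  The generating sets are
  \begin{align*}
    I_\dag&:=\{\bbA_\dag(\partial\Delta^n)\to\bbA_\dag(\Delta^n)\}_{n\geq0}\cup\{\varnothing\to\mathbf 1_\dag\},\\
    J_\dag&:=\{\bbA_\dag(\Lambda^n_k)\to\bbA_\dag(\Delta^n)\}_{n\geq1,\,0\leq k\leq n}\cup\{0:\mathbf 1_\dag\to\bbH\}_{\bbH\in\calH_\dag}.
  \end{align*}
\end{notation}

\subsection{Forgetting the dagger}

All that we need to know about the mapping spaces of pushouts comes from the ordinary Bergner model structure, through Lemma \ref{lem.forget}.

\begin{fact}[{\cite[Theorem 1.1]{Ber07}, \cite[Proposition A.3.2.4]{HTT}}]\label{fact.bergner}
  The category $\sCat$ has a left proper combinatorial model structure whose weak equivalences are the \emph{DK-equivalences}, that is, the local weak equivalences which are essentially surjective on homotopy categories.
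  Its trivial fibrations are the local trivial fibrations which are surjective on objects.
  Its fibrant objects are those with Kan mapping spaces.
\end{fact}

In particular, $\varnothing\to U\mathbf 1_\dag$ is a cofibration, and $\bbA(-)$ preserves cofibrations and trivial cofibrations.

\begin{lemma}\label{lem.forget}
  The generating sets have the following properties:
  \begin{enumerate}
    \item $I_\dag\inj$ consists of the local trivial fibrations which are surjective on objects, and every map in $J_\dag\inj$ is a local fibration;
    \item $J_\dag\subseteq I_\dag\cof$;
    \item $U$ takes $I_\dag\cof$ to cofibrations and $J_\dag\cof$ to trivial cofibrations of $\sCat$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1)
  This follows from \eqref{eq.A}.

  (2)
  Let $f:\calC\to\calD$ lie in $I_\dag\inj$.
  It lifts against the horn generators by (1) and \eqref{eq.A}.
  Suppose we are given $\psi:\bbH\to\calD$ and an object $c_0$ over $\psi(0)$.
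  By (1), we can choose an object $c_1$ over $\psi(1)$ and a vertex of $\calC(c_0,c_1)$ over $\psi(h_\bbH)$.
  These data form a lifting problem in $\sCat^\dag_{\{0,1\}}$ for $j$ against the local trivial fibration $\calC\langle c_0,c_1\rangle\to\calD\langle\psi(0),\psi(1)\rangle$.
  A solution gives a lift $\bbH\to\calC$ of $\psi$ with $0\mapsto c_0$.

  (3)
  Since $U$ preserves colimits, it suffices to treat the generators.
  For an inclusion $S\to T$, the map $U\bbA_\dag(S)\to U\bbA_\dag(T)$ is a composite of two pushouts of $\bbA(S)\to\bbA(T)$, one for each copy of $S$.
  This settles $I_\dag$ and the horn generators.
  The map $U\mathbf 1_\dag\to U\bbH$ is then a cofibration by (2), and it is a DK-equivalence because $\bbH$ is contractible.
\end{proof}

\subsection{Linked objects}\label{sec.linked}

We now introduce the relation which replaces coherent unitarity, and derive its properties from a path fibration (Proposition \ref{prop.linked}).

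\begin{definition}
  Objects $x,y$ of $\calC\in\sCat^\dag$ are \emph{linked}, written $x\sim y$, if both lie in the image of a dagger functor $\calK\to\calC$ with $\calK$ contractible.
\end{definition}

This relation is symmetric and is preserved by dagger functors.
It is reflexive because $\mathbf 1_\dag$ is contractible.
Linked objects are isomorphic in $\h\calC$, because all hom-sets of $\h\calK$ are singletons.

\begin{lemma}\label{lem.interval}
  If $x\sim y$ in $\calC$, then there are $\bbH\in\calH_\dag$ and a dagger functor $\bbH\to\calC$ with $0\mapsto x$ and $1\mapsto y$.
\end{lemma}

\begin{proof}
  Choose $\calK\to\calC$ with $\calK$ contractible, and objects $a,b$ over $x,y$.
  Replacing $\calK$ by $\calK\langle a,b\rangle$, we may assume that its objects are $0$ and $1$, lying over $x$ and $y$.
  A vertex of $\calK(0,1)$ gives a map $\bbA_\dag(\Delta^0)\to\calK$.
  Its image $\calK_0$ is countable and has nonempty mapping spaces.

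  Suppose that $\calK_n\subseteq\calK$ is a countable dagger subcategory.
  Each of the four inclusions $|\calK_n(i,j)|\to|\calK(i,j)|$ has a null-homotopy.
  Its image is a countable union of compact sets, so it lies in a countable subcomplex.
  These four subcomplexes and $\calK_n$ generate a countable dagger subcategory $\calK_{n+1}$.
  Put $\calK_\infty:=\bigcup_n\calK_n$.
  A map from a sphere to $|\calK_\infty(i,j)|$ lands in some $|\calK_n(i,j)|$, and so is null-homotopic in $|\calK_{n+1}(i,j)|$.
  Thus $\calK_\infty$ is countable and contractible.

  Now apply the small object argument, in countably many steps, for the maps $\bbA_\dag(\partial\Delta^n)\to\bbA_\dag(\Delta^n)$.
  It gives a factorization
  \[
    \bbA_\dag(\Delta^0)\xrightarrow{\ j\ }\bbH\longrightarrow\calK_\infty
  \]
  in which no objects are added.
  By \eqref{eq.A}, the second map is a local trivial fibration, and $j$ lifts against all local trivial fibrations.
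  In particular, $\bbH$ is contractible.
  Inductively, each step has countably many lifting problems and yields a countable category, so $\bbH$ is countable.
  Hence $\bbH$ is isomorphic to a member of $\calH_\dag$, and $\bbH\to\calK_\infty\to\calC$ is the required functor.
\end{proof}

\begin{corollary}\label{cor.lifting}
  Let $f:\calC\to\calD$ lie in $J_\dag\inj$.
  If $fc\sim d$, then $d$ lies in the image of $f$.
\end{corollary}

\begin{proof}
  Choose $\bbH\to\calD$ with endpoints $fc$ and $d$ by Lemma \ref{lem.interval}, and lift it with $0\mapsto c$.
\end{proof}

\begin{construction}[The path fibration]\label{con.path}
  For an object $x$ of $\calC$, use the small object argument to factor $x:\mathbf 1_\dag\to\calC$ as
  \[
    \mathbf 1_\dag\longrightarrow P_x\calC\xrightarrow{\ p_x\ }\calC,
  \]
  with the first map in $J_\dag\cell$ and $p_x$ in $J_\dag\inj$.
  By Lemma \ref{lem.forget}, $P_x\calC$ is contractible and $p_x$ is a local fibration.
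  The image of $p_x$ contains $x$, and by Corollary \ref{cor.lifting} it is closed under $\sim$.
\end{construction}

\begin{proposition}\label{prop.linked}
  Let $x,y$ be objects of $\calC\in\sCat^\dag$.
  Then:
  \begin{enumerate}
    \item $\sim$ is an equivalence relation on $\Ob\calC$;
    \item if a dagger functor $f:\calC\to\calD$ is a local weak equivalence and $fx\sim fy$, then $x\sim y$;
    \item $x\sim y$ if and only if there is a coherently unitary class $x\to y$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1)
  If $x\sim y$ and $y\sim z$, then the image of $p_x$ contains $x$, hence $y$, hence $z$.
  Since $P_x\calC$ is contractible, $x\sim z$.

  (2)
  Put $\calK:=\calC\times_\calD P_{fx}\calD$.
  Both $fx$ and $fy$ lift to $P_{fx}\calD$, so both $x$ and $y$ lift to $\calK$.
  On each mapping space, the projection $\calK\to P_{fx}\calD$ is the pullback of a weak equivalence along a Kan fibration.
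  It is therefore a local weak equivalence, by right properness of $\sSet$.
  Hence $\calK$ is contractible and $x\sim y$.

  (3)
  If $x\sim y$, then Lemma \ref{lem.interval} gives a map $\psi:\bbH\to\calC\langle x,y\rangle$ in $\sCat^\dag_{\{0,1\}}$.
  The composite $r\psi$ shows that the class of $\psi(h_\bbH)$ is coherently unitary.
  Conversely, a map $\bbH\to R(\calC\langle x,y\rangle)$ in $\sCat^\dag_{\{0,1\}}$ shows that $0\sim1$ in its target.
  By (2) applied to $r$, we have $0\sim1$ in $\calC\langle x,y\rangle$, and so $x\sim y$ in $\calC$.
\end{proof}

\begin{notation}
  We write $\pi(\calC):=\Ob\calC/{\sim}$.
  This defines a functor $\pi$ from $\sCat^\dag$ to sets.
\end{notation}

\begin{corollary}\label{cor.W}
  For a dagger functor $f$, the following are equivalent:
  \begin{enumerate}
    \item $f\in W_\dag$;
    \item $f$ is a local weak equivalence and $\pi(f)$ is surjective;
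    \item $Uf$ is a DK-equivalence and $\pi(f)$ is bijective.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Proposition \ref{prop.linked} (3) gives (1) $\Leftrightarrow$ (2), and (3) $\Rightarrow$ (2) is clear.
  Assume (2).
  Then $\pi(f)$ is injective by Proposition \ref{prop.linked} (2), and $\h f$ is essentially surjective because linked objects are isomorphic in the homotopy category.
\end{proof}

\subsection{The model structure}

It remains to check the hypotheses of the recognition theorem.

\begin{fact}[{\cite[Theorem 2.1.19]{Hov99}}]\label{fact.kan}
  In a locally presentable category, let $I$ and $J$ be sets of maps.
  Let $W$ be a class of maps which contains the identities, is closed under retracts and satisfies two-out-of-three.
  Suppose that $J\cell\subseteq W\cap I\cof$ and $I\inj=W\cap J\inj$.
  Then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating trivial cofibrations $J$.
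\end{fact}

\begin{theorem}\label{thm.bergner}
  The triple $(W_\dag,I_\dag,J_\dag)$ defines a left proper combinatorial model category $\sCat^\dag_{\Bergner}$, with fibrations and trivial fibrations as in Theorem A.
\end{theorem}

\begin{proof}
  We use Corollary \ref{cor.W} throughout.
  By its third description, $W_\dag$ inherits identities, retracts and two-out-of-three from DK-equivalences and bijections.

  \emph{Cell complexes:}
  Let $f\in J_\dag\cell$.
  By Lemma \ref{lem.forget}, $f$ lies in $I_\dag\cof$ and is a local weak equivalence.
  Each new object is the endpoint of an attached interval, so it is linked to an object from an earlier stage.
  By transfinite induction $\pi(f)$ is surjective, and hence $f\in W_\dag$.

  \emph{Injective maps:}
  Lemma \ref{lem.forget} (1) and (2) give $I_\dag\inj\subseteq W_\dag\cap J_\dag\inj$.
  Conversely, a map in $W_\dag\cap J_\dag\inj$ is a local trivial fibration, and it is surjective on objects by Corollary \ref{cor.lifting}.
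  So it lies in $I_\dag\inj$.

  Fact \ref{fact.kan} now gives the model structure, and Lemma \ref{lem.forget} (1) describes its trivial fibrations.

  \emph{Left properness:}
  Let $f':\calB\to\calB\amalg_\calC\calD$ be the pushout of a map $f:\calC\to\calD$ in $W_\dag$ along a cofibration.
  By Lemma \ref{lem.forget} (3) and left properness of $\sCat$, the functor $Uf'$ is a DK-equivalence.
  Every object of the pushout comes from $\calB$ or from $\calD$, and every object of $\calD$ is linked to one coming from $\calC$.
  Thus $\pi(f')$ is surjective and $f'\in W_\dag$.
\end{proof}

\section{The dagger Joyal model structure}\label{sec.joyal}

In this section, we lift rigidification to dagger objects, identify the cofibrations, and deduce Theorem B from Theorem A by Smith's theorem.

\subsection{Dagger simplicial sets and rigidification}

We start from the ordinary comparison and its compatibility with opposites.

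\begin{fact}[{\cite[Theorem 2.2.5.1]{HTT}}]\label{fact.joyal}
  The Joyal model structure on $\sSet$ has the monomorphisms as cofibrations, and its weak equivalences, the \emph{Joyal equivalences}, are the maps $f$ for which $\frakC f$ is a DK-equivalence.
  For this structure, rigidification and the homotopy coherent nerve form a Quillen equivalence $\frakC:\sSet\rightleftarrows\sCat:N$.
\end{fact}

\begin{definition}
  An \emph{anti-involution} of a simplicial set $X$ is a map $\dag:X\to X^{\op}$ with $\dag^{\op}\circ\dag=\id$.
  If it fixes every vertex, then $X$ is a \emph{dagger simplicial set}.
  These objects and the maps commuting with $\dag$ form the category $\sSet^\dag$.
\end{definition}

This is a many-sorted variety of algebras, so it is locally presentable.
Its limits and colimits are computed in $\sSet$.
The functor $U$ has the left adjoint $F(S):=S\amalg_{\sk_0S}S^{\op}$, with the dagger exchanging the two summands.

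\begin{lemma}\label{lem.adjunction}
  There is an adjunction $\frakC_\dag:\sSet^\dag\rightleftarrows\sCat^\dag:N_\dag$ whose functors, unit and counit lie over those of $\frakC\dashv N$.
\end{lemma}

\begin{proof}
  For a finite nonempty linear order $P$, the space $\frakC(\Delta^P)(i,j)$ is the nerve of the poset of subsets of $P$ with least element $i$ and greatest element $j$, and composition is union.
  Hence $\frakC(\Delta^{P^{\op}})=\frakC(\Delta^P)^{\op}$, naturally in $P$.
  This induces natural involutive identifications $\frakC(X^{\op})\cong(\frakC X)^{\op}$ and $N(\calC^{\op})\cong(N\calC)^{\op}$.
  They fix objects and vertices, and under them the adjunction bijection commutes with taking opposites.

  Daggers on $X$ and $\calC$ therefore induce daggers on $\frakC X$ and $N\calC$.
  Moreover, the bijection $\Hom(\frakC X,\calC)\cong\Hom(X,N\calC)$ commutes with the involutions $g\mapsto\dag^{\op}\circ g^{\op}\circ\dag$ of its two sides.
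  Their fixed points are the dagger morphisms.
\end{proof}

\subsection{Free cofibrations}

The skeletal filtration identifies the maps generated by the free boundary inclusions.

\begin{definition}
  A \emph{free cofibration} is a monomorphism $A\to B$ of dagger simplicial sets such that $\sigma^\dag\neq\sigma$ for every nondegenerate simplex $\sigma$ of positive dimension in $B\setminus A$.
  We put $I^{\sSet}_\dag:=\{F(\partial\Delta^n)\to F(\Delta^n)\}_{n\geq0}$.
\end{definition}

\begin{lemma}\label{lem.free}
  The class of free cofibrations is $I^{\sSet}_\dag\cof$.
\end{lemma}

\begin{proof}
  A pushout of the $n$-th generator adds one vertex if $n=0$.
  If $n\geq1$, it attaches two $n$-simplices along their boundaries, and the dagger exchanges them.
  Hence relative cell complexes are free cofibrations.
  By the retract argument, a map $A\to B$ in $I^{\sSet}_\dag\cof$ is a retract under $A$ of a relative cell complex $A\to B'$.
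  Then $A\subseteq B\subseteq B'$, so $A\to B$ is free as well.

  Conversely, let $A\to B$ be free.
  The simplicial set $A\cup\sk_nB$ is obtained from $A\cup\sk_{n-1}B$ by attaching the nondegenerate $n$-simplices of $B\setminus A$.
  For $n\geq1$ these come in pairs $\{\sigma,\sigma^\dag\}$.
  Using one generator for each vertex and each pair exhibits $A\to B$ as a relative cell complex.
\end{proof}

\subsection{The model structure and the Quillen equivalence}

The weak equivalences are created by rigidification, so the remaining axioms can be checked in $\sCat^\dag_{\Bergner}$.

\begin{definition}
  The class of \emph{dagger Joyal equivalences} is $W^{\sSet}_\dag:=\frakC_\dag^{-1}(W_\dag)$.
\end{definition}

\begin{fact}[{Smith; \cite[A.2.6.5, A.2.6.6 and A.2.6.8]{HTT}}]\label{fact.smith}
  Let $L$ be a left adjoint from a locally presentable category to a combinatorial model category, and let $W$ be the class of maps which $L$ takes to weak equivalences.
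  Let $I$ be a set of maps such that $I\inj\subseteq W$, and such that $W\cap I\cof$ is closed under pushouts, transfinite composites and retracts.
  Then $I\cof$ and $W$ are the cofibrations and weak equivalences of a combinatorial model structure.
\end{fact}

Here the first two cited statements show that $W$ is accessible, and the third is Smith's existence theorem.

\begin{theorem}\label{thm.joyal}
  The free cofibrations and the dagger Joyal equivalences define a left proper combinatorial model category $\sSet^\dag_{\Joyal}$.
  A map $p$ is a trivial fibration in it if and only if $Up$ is a trivial Kan fibration.
\end{theorem}

\begin{proof}
  Write $I:=I^{\sSet}_\dag$.
  By adjunction, $p\in I\inj$ if and only if $Up$ is a trivial Kan fibration.
  In that case $\frakC Up$ is a DK-equivalence which is surjective on objects, so $p\in W^{\sSet}_\dag$ by Corollary \ref{cor.W}.

  Since $N$ preserves trivial fibrations, $N_\dag$ takes $I_\dag\inj$ into $I\inj$.
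  Hence $\frakC_\dag$ takes $I\cof$ to cofibrations.
  The class $W^{\sSet}_\dag\cap I\cof$ thus consists of those maps in $I\cof$ which $\frakC_\dag$ takes to trivial cofibrations.
  As $\frakC_\dag$ preserves colimits, this class is closed under pushouts, transfinite composites and retracts.
  Fact \ref{fact.smith} and Lemma \ref{lem.free} give the model structure.

  Finally, $\frakC_\dag$ preserves pushouts and cofibrations and creates weak equivalences.
  Left properness is therefore inherited from $\sCat^\dag_{\Bergner}$.
\end{proof}

\begin{theorem}\label{thm.equivalence}
  The functors $\frakC_\dag$ and $N_\dag$ form a Quillen equivalence between $\sSet^\dag_{\Joyal}$ and $\sCat^\dag_{\Bergner}$.
\end{theorem}

\begin{proof}
  We have seen that $\frakC_\dag$ preserves cofibrations and weak equivalences.
  Let $\calC$ be fibrant.
  Its mapping spaces are Kan complexes by Lemma \ref{lem.forget} (1), so the counit $\varepsilon:\frakC_\dag N_\dag\calC\to\calC$ is a local weak equivalence by Fact \ref{fact.joyal}.
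  It is bijective on objects, and hence lies in $W_\dag$.
  By two-out-of-three, a map $g:X\to N_\dag\calC$ is a weak equivalence if and only if its adjoint $\varepsilon\circ\frakC_\dag g$ is one.
\end{proof}

\section{The unitary core of dagger quasi-categories}\label{sec.core}

In this section, we construct a natural bijection $\pi_0\calU(X)\cong\pi(\frakC_\dag X)$ (Proposition \ref{prop.components}).
Theorem C then follows from Corollary \ref{cor.W}.

\subsection{The unitary core}

We recall the definition and record its invariance under ordinary equivalences.
Topological spaces are compactly generated.

\begin{fact}[{\cite[Corollary 5.3]{DS11}, \cite[Chapter 3]{Cis19}}]\label{fact.qcat}
  A functor $f:X\to Y$ of quasi-categories is fully faithful if and only if $\frakC f$ is a local weak equivalence.
  It is a Joyal equivalence if and only if it is fully faithful and essentially surjective.
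  In that case it induces a weak homotopy equivalence $X^\simeq\to Y^\simeq$ of maximal Kan subcomplexes.
  Between Kan complexes, Joyal equivalences and weak homotopy equivalences coincide.
\end{fact}

In particular, a full simplicial subset of a Kan complex is a Kan complex, and its inclusion into the union of the components which it meets is a weak homotopy equivalence.

\begin{definition}
  A \emph{dagger quasi-category} is a dagger simplicial set $X$ such that $UX$ is a quasi-category.
  The dagger restricts to $X^\simeq$, and $C_2$ acts on $|X^\simeq|$ by
  \[
    \omega[\sigma;t_0,\dots,t_n]:=[\sigma^\dag;t_n,\dots,t_0].
  \]
  Let $EC_2$ be the standard contractible free $C_2$-CW complex.
  Each vertex $x$ is fixed, so the constant map $\widehat x:EC_2\to|X^\simeq|$ at $x$ is equivariant.
  The \emph{unitary core} $\calU(X)$ is the full simplicial subset of $\Sing\Map_{C_2}(EC_2,|X^\simeq|)$ on the vertices $\widehat x$.
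  It is functorial in $X$.
\end{definition}

\begin{lemma}\label{lem.core}
  Let $f:X\to Y$ be a map of dagger quasi-categories such that $Uf$ is a Joyal equivalence.
  Then $\calU(f)$ is a weak homotopy equivalence onto a union of components of $\calU(Y)$.
\end{lemma}

\begin{proof}
  The equivariant map $|X^\simeq|\to|Y^\simeq|$ is an underlying weak equivalence.
  As $EC_2$ is a free $C_2$-CW complex, $\Sing\Map_{C_2}(EC_2,-)$ takes it to a weak equivalence.
  Each unitary core includes by a weak equivalence into a union of components of the corresponding Kan complex, and the claim follows.
\end{proof}

\subsection{The components of the unitary core}

A path in $\calU(X)$ is an equivariant map out of a contractible space.
The following construction turns it into a link.

\begin{construction}
  For a $C_2$-space $Z$, let $\Sing_\dag Z\subseteq\Sing Z$ be the full simplicial subset on the fixed points of $Z$.
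  It is a Kan complex, and the formula
  \[
    \sigma^\dag(t_0,\dots,t_n):=\omega\,\sigma(t_n,\dots,t_0)
  \]
  makes it a dagger simplicial set, functorially in $Z$.

  For a dagger quasi-category $X$, the unit $X^\simeq\to\Sing|X^\simeq|$ lands in $\Sing_\dag|X^\simeq|$.
  By the formula for the action on $|X^\simeq|$, the resulting map $\eta:X^\simeq\to\Sing_\dag|X^\simeq|$ commutes with the daggers.
  Its target meets every component of $\Sing|X^\simeq|$.
  So $U\eta$ is a weak homotopy equivalence of Kan complexes, and hence a Joyal equivalence.
\end{construction}

\begin{proposition}\label{prop.components}
  Let $x,y$ be vertices of a dagger quasi-category $X$.
  Then $\widehat x$ and $\widehat y$ lie in one component of $\calU(X)$ if and only if $x\sim y$ in $\frakC_\dag X$.
  Consequently, $\pi_0\calU(X)\cong\pi(\frakC_\dag X)$ naturally in $X$.
\end{proposition}

\begin{proof}
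  \emph{From paths to links:}
  An edge from $\widehat x$ to $\widehat y$ is an equivariant map $EC_2\times[0,1]\to|X^\simeq|$ which is constant on each end.
  It descends to the unreduced suspension $\Sigma$ of $EC_2$, and takes the two poles, which are fixed, to $x$ and $y$.
  We obtain dagger morphisms
  \[
    \Sing_\dag\Sigma\longrightarrow\Sing_\dag|X^\simeq|\xleftarrow{\ \eta\ }X^\simeq\longrightarrow X .
  \]
  Since $\Sigma$ is contractible as a space, $\Sing_\dag\Sigma$ is a contractible Kan complex, and $\frakC_\dag\Sing_\dag\Sigma$ is contractible.
  Thus $x\sim y$ in $\frakC_\dag\Sing_\dag|X^\simeq|$.
  The local weak equivalence $\frakC_\dag\eta$ reflects this relation by Proposition \ref{prop.linked} (2).
  So $x\sim y$ in $\frakC_\dag(X^\simeq)$, and hence in $\frakC_\dag X$.

  \emph{From links to paths:}
  Suppose that $x\sim y$, and choose a fibrant replacement $g:\frakC_\dag X\to\calD$.
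  The path fibration $P:=P_{gx}\calD\to\calD$ has both $gx$ and $gy$ in its image.
  Together with the adjoint of $g$, it gives dagger morphisms
  \[
    N_\dag P\longrightarrow N_\dag\calD\longleftarrow X .
  \]
  The mapping spaces of $P$ are contractible Kan complexes, so $UN_\dag P\to\Delta^0$ is a trivial Kan fibration.
  By Lemma \ref{lem.core}, $\calU(N_\dag P)$ is connected.
  Hence $\widehat{gx}$ and $\widehat{gy}$ lie in one component of $\calU(N_\dag\calD)$.
  The map $X\to N_\dag\calD$ is an underlying Joyal equivalence by Fact \ref{fact.joyal}, so it is injective on $\pi_0\calU$ by Lemma \ref{lem.core}.
  Thus $\widehat x$ and $\widehat y$ lie in one component of $\calU(X)$.

  The sets $\pi_0\calU(X)$ and $\pi(\frakC_\dag X)$ are therefore the same quotient of $X_0$.
\end{proof}

\begin{theorem}\label{thm.core}
  For a map $f:X\to Y$ of dagger quasi-categories, the following are equivalent:
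  \begin{enumerate}
    \item $f\in W^{\sSet}_\dag$;
    \item $f$ is fully faithful and $\pi_0\calU(f)$ is surjective;
    \item $f$ is fully faithful and induces a weak homotopy equivalence of unitary cores.
  \end{enumerate}
\end{theorem}

\begin{proof}
  By Fact \ref{fact.qcat} and Proposition \ref{prop.components}, condition (2) says that $\frakC_\dag f$ is a local weak equivalence and $\pi(\frakC_\dag f)$ is surjective.
  By Corollary \ref{cor.W}, this is equivalent to (1), and it implies that $Uf$ is a Joyal equivalence.
  Lemma \ref{lem.core} then gives (2) $\Rightarrow$ (3).
  The converse is clear.
\end{proof}

\section{Comparison with anti-involutive simplicial sets}\label{sec.dch}

In this section, we prove Theorem D.
Let $\sSet^{\mathrm{AInv}}_{\mathrm{DCH}}$ be the category of simplicial sets with an anti-involution, with the model structure of \cite[Corollary 4.9]{DCH19}.
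Its weak equivalences and fibrations are the maps which are such in the ordinary Joyal model structure.

\subsection{Two examples}

The first example is the familiar pair of a positive and a negative definite real line.
The second is an anti-involution without fixed vertices.

\begin{theorem}\label{thm.dch}
  The inclusion $\sSet^\dag_{\Joyal}\to\sSet^{\mathrm{AInv}}_{\mathrm{DCH}}$, denoted $q^*_{\mathrm{tag}}$ in \cite{Aka26}, preserves neither fibrations nor cofibrations.
  Hence it forms a Quillen adjunction with neither of its adjoints, and $\sSet^\dag_{\Joyal}$ is not a restriction of $\sSet^{\mathrm{AInv}}_{\mathrm{DCH}}$.
\end{theorem}

\begin{proof}
  \emph{Fibrations:}
  Let $\calD$ be the groupoid with objects $\pm1$, with the discrete set $\mathbb R^\times$ as every hom-set, and with multiplication as composition.
  For $a:s\to t$, put $a^\dag:=sta$.
  Since the mapping spaces are discrete, a link between $+1$ and $-1$ would give $a:+1\to-1$ with $a^\dag a=\id$.
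  This reads $-a^2=1$, so the two objects are not linked.

  Let $\calC$ be the full subcategory on $+1$.
  The inclusion $\calC\to\calD$ is an isomorphism on mapping spaces, and every interval in $\calD$ starting at $+1$ lands in $\calC$.
  So the inclusion lies in $J_\dag\inj$, and $N_\dag\calC\to N_\dag\calD$ is a fibration by Theorem \ref{thm.equivalence}.
  Its underlying map is the nerve of an equivalence of categories and is not surjective on vertices.
  It is therefore not a Joyal fibration.

  \emph{Cofibrations:}
  Let $E$ be the nerve of the indiscrete groupoid on $\{\pm1\}$, with the anti-involution $(e_0,\dots,e_n)\mapsto(-e_n,\dots,-e_0)$.
  Then $E\to\Delta^0$ is a trivial fibration in $\sSet^{\mathrm{AInv}}_{\mathrm{DCH}}$.
  It has no section, because no vertex of $E$ is fixed.
  Hence the free cofibration $\varnothing\to\Delta^0$ is not a cofibration in $\sSet^{\mathrm{AInv}}_{\mathrm{DCH}}$.
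\end{proof}

\end{document}
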